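\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hn}{\mathbb H^n}

\title{A short proof of the sharp Poincar\'e--Sobolev inequality\\
in the hyperbolic spaces $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of V.~H.~Nguyen's sharp $L^p$ Poincar\'e--Sobolev inequality in $\Hn$, in the whole range $\frac{2n}{n-1}\leq p<n$ and with its equality case. After symmetrization, the Sobolev term and the Poincar\'e term are each bounded by a weighted Dirichlet integral. We observe that the two weights are negative powers of the means of $\cosh\rho$ and $\coth\rho$ over a geodesic ball, where $\rho$ is the distance to the center. The theorem then follows from Jensen's inequality and the identity $\cosh^{-2}\rho+\coth^{-2}\rho=1$. The same observation gives a Poincar\'e--Sobolev inequality for every $1<p<n$.
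\end{abstract}

\section{Introduction}

For $n\geq2$, we realize the hyperbolic space $\Hn$ as the unit ball $\B^n\subset\R^n$ with the metric $g=4(1-|x|^2)^{-2}\sum_i dx_i^2$. Its volume and gradient are written $V$ and $\nabla_g$, and $\rho(x)$ is the geodesic distance from $x$ to the origin. For $1<p<n$, put $p^*=\frac{np}{n-p}$ and let $S(n,p)$ be the optimal constant in the Euclidean Sobolev inequality \eqref{eq:Sobolev}. Our purpose is to give a simple proof of the following theorem of Nguyen \cite[Theorem 1.1]{Nguyen}.

\begin{theorem}\label{thm:main}
Suppose that $n\geq4$ and $\frac{2n}{n-1}\leq p<n$. Every $u\in W^{1,p}(\Hn)$ satisfies
\begin{equation}\label{eq:main}
\int_{\B^n}|\nabla_g u|_g^p\,dV-\left(\frac{n-1}p\right)^p\int_{\B^n}|u|^p\,dV
\geq S(n,p)^p\left(\int_{\B^n}|u|^{\frac{np}{n-p}}\,dV\right)^{\frac{n-p}n},
\end{equation}
and $u\equiv0$ is the only case of equality.
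\end{theorem}

The inequality \eqref{eq:main} carries the optimal Poincar\'e constant and the optimal Sobolev constant at the same time. For $p=2$, it is true in dimension three, by a theorem of Benguria, Frank and Loss \cite{BFL}. It is false for $p=2$ in higher dimensions \cite{Hebey,TT}, where it holds only with a smaller constant on the right \cite{MS}.

Nguyen's proof, which builds on his treatment of the case $p=n$ in \cite{NguyenMT}, compares the hyperbolic and the Euclidean rearrangements of $u$. Its core is the estimate
\begin{equation}\label{eq:Nguyen}
(\sinh r)^{p(n-1)}\geq\Phi(r)^{\frac{p(n-1)}n}+\left(\frac{n-1}n\right)^p\Phi(r)^p,
\qquad \Phi(r)=n\int_0^r(\sinh t)^{n-1}dt.
\end{equation}
He obtains it by differentiating the difference of the two sides, removing a factor, differentiating again, and regrouping the result so that two upper bounds for $\Phi$ can be applied. A change of function and a convexity inequality for $p\geq 2$ then give a Hardy inequality with a remainder term, from which the equality case is deduced.

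Do, Ganguly, Lam and Lu \cite{DGLLa} extended this method to all $2\leq p<n$, with a smaller coefficient of the $L^p$ term when $p<\frac{2n}{n-1}$. In \cite{DGLLb} they found two other proofs of \eqref{eq:main}, both with remainder terms. One uses the substitution $t=\sinh\rho$ and is very short, but it needs $p\geq3$. The other uses a change of function and a tangent line inequality, and it needs $p\geq\frac12(1+\sqrt{4n-3})$. These arguments reach new exponents for $n=3,4$, but for every $n\geq5$ they leave out the lower part of the range in Theorem \ref{thm:main}. Sarkar \cite{Sarkar} showed by a blow-up analysis, which relies on Nguyen's remainder term, that \eqref{eq:main} persists for $p$ slightly below $\frac{2n}{n-1}$. To our knowledge, the computation behind \eqref{eq:Nguyen} has so far been the only route to the whole of Theorem \ref{thm:main}.

Our proof can be summarized in three lines. Let $u$ be nonnegative, radial and non-increasing, and let $\langle h\rangle$ denote, at the point $x$, the mean of $h(\rho)$ over the ball of radius $\rho(x)$ about the origin. The Euclidean Sobolev inequality, H\"older's inequality and Jensen's inequality give, respectively,
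\begin{align*}
S(n,p)^p\|u\|_{L^{p^*}(\Hn)}^p&\leq\int_{\B^n}\langle\cosh\rangle^{-\frac{p(n-1)}n}|\nabla_gu|_g^p\,dV,\\
\left(\frac{n-1}p\right)^p\|u\|_{L^p(\Hn)}^p&\leq\int_{\B^n}\langle\coth\rangle^{-p}\,|\nabla_gu|_g^p\,dV,\\
\langle\cosh\rangle^{-2}+\langle\coth\rangle^{-2}&<\langle\cosh^{-2}+\coth^{-2}\rangle=1.
\end{align*}
The hypothesis $p\geq\frac{2n}{n-1}$ says exactly that $\frac{p(n-1)}n$ and $p$ are both at least $2$, so it only remains to add the first two lines.

The use of the two rearrangements, and the idea of dividing the gradient pointwise between a Sobolev and a Hardy inequality, are due to Nguyen \cite{NguyenMT,Nguyen}. The second line is Hardy's inequality with its classical proof \cite[Chapter IX]{HLP}. What is new here is the interpretation of the weights as means, and the third line which results from it. That line does not involve $p$, is stronger than \eqref{eq:Nguyen}, and replaces the whole differentiation argument. As it is strict, it also makes the Hardy remainder and the separate study of equality unnecessary. The only results we quote are the P\'olya--Szeg\"o principle in $\Hn$ and the Sobolev inequality in $\R^n$, both of which are also used in \cite{Nguyen}.

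Section 2 contains the comparison of the two rearrangements, and Section 3 deduces Theorem \ref{thm:main} from it. Section 4, which is not needed for that proof, records what the argument gives for the other exponents $1<p<n$.

\section{Symmetric decreasing rearrangements and means over balls}

Throughout this section, $n\geq2$ and $1<p<\infty$. Let $\Phi$ be as in \eqref{eq:Nguyen} and let $\sigma_n$ be the Lebesgue measure of the unit ball of $\R^n$. A geodesic ball of radius $r$ has volume $\sigma_n\Phi(r)$, so that
\[
\int_{\B^n}h(\rho)\,dV=\sigma_n\int_0^\infty h\,d\Phi
\]
for every measurable $h\geq0$. The two weights are
\[
a(r)=\frac{\Phi(r)}{(\sinh r)^n},\qquad
b(r)=\frac{(n-1)\Phi(r)}{\Phi'(r)}=\frac{(n-1)\Phi(r)}{n(\sinh r)^{n-1}},\qquad r>0.
\]

\begin{lemma}\label{lem:means}
We have $a(r)^2+b(r)^2<1$ for all $r>0$. In particular, $0<a,b<1$.
\end{lemma}

\begin{proof}
Since $d\Phi(t)=n(\sinh t)^{n-1}dt$,
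\[
\frac1{a(r)}=\frac1{\Phi(r)}\int_0^r\cosh t\,d\Phi(t),\qquad
\frac1{b(r)}=\frac1{\Phi(r)}\int_0^r\coth t\,d\Phi(t).
\]
These are means of nonconstant functions, and $z\mapsto z^{-2}$ is strictly convex on $(0,\infty)$. By Jensen's inequality,
\[
a(r)^2+b(r)^2<\frac1{\Phi(r)}\int_0^r\left(\frac1{\cosh^2t}+\frac1{\coth^2t}\right)d\Phi(t)=1.\qedhere
\]
\end{proof}

Let $u\in W^{1,p}(\Hn)$. Its symmetric decreasing rearrangement is the function $u_g^\sharp=f(\rho)$, with $f\geq0$ non-increasing on $(0,\infty)$, which has the same distribution function as $|u|$. The P\'olya--Szeg\"o principle in $\Hn$ (see \cite{Ba}) states that $u_g^\sharp\in W^{1,p}(\Hn)$ and $\|\nabla_gu_g^\sharp\|_{L^p(\Hn)}\leq\|\nabla_gu\|_{L^p(\Hn)}$. Thus $f$ is locally absolutely continuous on $(0,\infty)$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eq:PS}
\sigma_n\int_0^\infty|f'|^p\,d\Phi\leq\|\nabla_gu\|_{L^p(\Hn)}^p.
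\end{equation}

We define the Euclidean rearrangement by $u_e^\sharp(y)=f(r)$ for $y\in\R^n$ with $|y|=\Phi(r)^{1/n}$. The Euclidean ball of radius $\Phi(r)^{1/n}$ also has volume $\sigma_n\Phi(r)$, so $u_e^\sharp$ has the same distribution function as $|u|$. Since $(\Phi^{1/n})'=a^{-\frac{n-1}n}$, the chain rule gives
\begin{equation}\label{eq:Euclid}
\|\nabla u_e^\sharp\|_{L^p(\R^n)}^p=\sigma_n\int_0^\infty a^{\frac{p(n-1)}n}|f'|^p\,d\Phi.
\end{equation}
This is finite because $a<1$. Hence $u_e^\sharp$ belongs to $W^{1,p}(\R^n\setminus\{0\})$, which coincides with $W^{1,p}(\R^n)$ as $n\geq2$.

Next, write $f(t)^p=p\int_t^\infty f^{p-1}|f'|\,dr$. Tonelli's theorem and H\"older's inequality yield
\begin{align*}
\int_0^\infty f^p\,d\Phi=p\int_0^\infty f^{p-1}|f'|\,\Phi\,dr
&=\frac p{n-1}\int_0^\infty f^{p-1}\,b\,|f'|\,d\Phi\\
&\leq\frac p{n-1}\left(\int_0^\infty f^p\,d\Phi\right)^{1-\frac1p}\left(\int_0^\infty b^p|f'|^p\,d\Phi\right)^{\frac1p}.
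\end{align*}
As $\sigma_n\int_0^\infty f^p\,d\Phi=\|u\|_{L^p(\Hn)}^p$ is finite, it follows that
\begin{equation}\label{eq:Hardy}
\left(\frac{n-1}p\right)^p\|u\|_{L^p(\Hn)}^p\leq\sigma_n\int_0^\infty b^p|f'|^p\,d\Phi.
\end{equation}
Adding \eqref{eq:Euclid} and \eqref{eq:Hardy} leads to the following strict form of Nguyen's comparison theorem.

\begin{theorem}\label{thm:compare}
If $p\geq\frac{2n}{n-1}$ and $u\in W^{1,p}(\Hn)$ is not identically zero, then
\begin{equation}\label{eq:compare}
\|\nabla u_e^\sharp\|_{L^p(\R^n)}^p+\left(\frac{n-1}p\right)^p\|u\|_{L^p(\Hn)}^p<\|\nabla_gu\|_{L^p(\Hn)}^p.
\end{equation}
\end{theorem}

\begin{proof}
The exponents $\frac{p(n-1)}n$ and $p$ are at least $2$, and $a,b<1$. By \eqref{eq:Euclid} and \eqref{eq:Hardy}, the left side of \eqref{eq:compare} is therefore at most
\[
\sigma_n\int_0^\infty(a^2+b^2)|f'|^p\,d\Phi<\sigma_n\int_0^\infty|f'|^p\,d\Phi\leq\|\nabla_gu\|_{L^p(\Hn)}^p,
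\]
where we used Lemma \ref{lem:means} and \eqref{eq:PS}. The first inequality is strict because the integrals are finite and $f'\neq0$ on a set of positive measure, $f$ being nonzero with limit $0$ at infinity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $1<p<n$, the Euclidean Sobolev inequality reads
\begin{equation}\label{eq:Sobolev}
S(n,p)\|w\|_{L^{p^*}(\R^n)}\leq\|\nabla w\|_{L^p(\R^n)},\qquad w\in W^{1,p}(\R^n).
\end{equation}
The optimal constant $S(n,p)$ was computed by Aubin \cite{Aubin} and Talenti \cite{Talenti}. We do not need its value.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides of \eqref{eq:main} vanish if $u\equiv0$. Otherwise, Theorem \ref{thm:compare} and \eqref{eq:Sobolev} give
\[
\|\nabla_gu\|_{L^p(\Hn)}^p-\left(\frac{n-1}p\right)^p\|u\|_{L^p(\Hn)}^p
>\|\nabla u_e^\sharp\|_{L^p(\R^n)}^p
\geq S(n,p)^p\|u_e^\sharp\|_{L^{p^*}(\R^n)}^p.
\]
Since $\|u_e^\sharp\|_{L^{p^*}(\R^n)}=\|u\|_{L^{p^*}(\Hn)}$, this is \eqref{eq:main} with strict inequality.
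\end{proof}

We remark that the companion inequalities of \cite[Theorem 1.2]{Nguyen} follow as well. As in that paper, one applies to $u_e^\sharp$ the sharp Euclidean Gagliardo--Nirenberg or Morrey--Sobolev inequality in place of \eqref{eq:Sobolev}. The only exponents there which Theorem \ref{thm:compare} does not cover are $2<p<4$ in dimension two. In that dimension $a(r)=\cosh^{-2}(r/2)$ and $b(r)=\tanh(r/2)$. Hence $a^{p/2}+b^p<1$ for all $p>2$, and \eqref{eq:compare} again follows from \eqref{eq:PS}--\eqref{eq:Hardy}.

\section{Other exponents}

Lemma \ref{lem:means} does not depend on $p$, so it also gives information below the threshold $\frac{2n}{n-1}$.

\begin{theorem}\label{thm:all}
Let $n\geq2$ and $1<p<n$, and set $\alpha=\max\{p,\frac{2n}{n-1}\}$ and $\beta=\max\{p,2\}$. Every nonzero $u\in W^{1,p}(\Hn)$ satisfies
\begin{equation}\label{eq:all}
\left(S(n,p)\frac{\|u\|_{L^{p^*}(\Hn)}}{\|\nabla_gu\|_{L^p(\Hn)}}\right)^{\alpha}
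+\left(\frac{n-1}p\,\frac{\|u\|_{L^p(\Hn)}}{\|\nabla_gu\|_{L^p(\Hn)}}\right)^{\beta}<1.
\end{equation}
\end{theorem}

For $p\geq\frac{2n}{n-1}$ this is Theorem \ref{thm:main}. Extending work of Mugelli and Talenti \cite{MT} in $\mathbb H^2$, Nguyen \cite[Theorem 4.1(ii)]{Nguyen} proved the non-strict version of \eqref{eq:all} with both exponents equal to $n$. When $n\geq3$ we have $\alpha\leq n$ and $\beta<n$, so Theorem \ref{thm:all} strengthens that result.

\begin{proof}
Call the two quantities in parentheses $A$ and $B$. By \eqref{eq:PS}, the measure
\[
d\mu=\sigma_n\|\nabla_gu\|_{L^p(\Hn)}^{-p}|f'|^p\,d\Phi
\]
on $(0,\infty)$ has total mass at most $1$. From \eqref{eq:Sobolev}, \eqref{eq:Euclid} and \eqref{eq:Hardy} we get $A\leq\|a^{\frac{n-1}n}\|_{L^p(\mu)}$ and $B\leq\|b\|_{L^p(\mu)}$. Since $\alpha,\beta\geq p$, H\"older's inequality and Lemma \ref{lem:means} give
\[
A^\alpha+B^\beta\leq\int_0^\infty\left(a^{\frac{\alpha(n-1)}n}+b^\beta\right)d\mu\leq\int_0^\infty(a^2+b^2)\,d\mu<1.\qedhere
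\]
\end{proof}

\end{document}
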